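# Katětov-maximal weakly tight families from $\mathfrak s\le\mathfrak b$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly tight MAD families were introduced as an approximation to maximal elements of the Katětov order, and they are known to exist if $\mathfrak s\le\mathfrak b$. Under the same hypothesis we construct weakly tight families that are actually Katětov maximal. Such families were previously obtained from $\mathfrak b=\mathfrak c$. Ours are also completely separable, and their ideals are isomorphic to all their positive restrictions. They represent $2^{\mathfrak c}$ different maximal Katětov classes.

## 1. Introduction

For an almost disjoint (AD) family $\mathcal A\subseteq[\omega]^\omega$, let $\mathcal I(\mathcal A)$ be the ideal generated by $\mathcal A$ and the finite sets. Sets outside an ideal are called *positive*. MAD families are infinite by convention.

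We write $\mathcal A\le_K\mathcal B$ if some $f:\omega\to\omega$ satisfies $f^{-1}[Y]\in\mathcal I(\mathcal B)$ for all $Y\in\mathcal I(\mathcal A)$. A MAD family $\mathcal A$ is

- *weakly tight* if for all positive sets $X_n$ $(n<\omega)$, some $A\in\mathcal A$ has infinite intersection with infinitely many $X_n$;
- *completely separable* if every positive set contains a member of $\mathcal A$;
- *homogeneous* if for every positive $X$ there is a bijection $\varphi:\omega\to X$ such that $Y\in\mathcal I(\mathcal A)\iff\varphi[Y]\in\mathcal I(\mathcal A)$;
- *Katětov maximal* if $\mathcal A\le_K\mathcal B$ implies $\mathcal B\le_K\mathcal A$ for every MAD family $\mathcal B$.

A homogeneous family is in particular *K-uniform*, that is, Katětov equivalent to all its positive restrictions.

### Previous results

Hrušák and García Ferreira [5] introduced weak tightness and showed that weakly tight families are close to being Katětov maximal. They asked whether maximal families exist.

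Raghavan and Steprāns [8] constructed a weakly tight family of size $\mathfrak c$ from $\mathfrak s\le\mathfrak b<\aleph_\omega$. Mildenberger, Raghavan and Steprāns [7] removed the restriction $\mathfrak b<\aleph_\omega$. Building on Shelah [9], they also obtained a completely separable MAD family from $\mathfrak s\le\mathfrak a$.

Katětov maximality has required stronger hypotheses. Arciga-Alejandre, Hrušák and Martínez-Ranero [1] obtained it from $\mathfrak t=\mathfrak c$. The best result I know is due to Guzmán [4], who obtained it from $\mathfrak b=\mathfrak c$. He also proved that under $\mathfrak s\le\mathfrak b$ there is no Katětov-largest MAD family.

### New results

**Theorem A.** *If $\mathfrak s\le\mathfrak b$, then there is a weakly tight MAD family of size $\mathfrak c$ that is completely separable, homogeneous and Katětov maximal. In fact there are $2^{\mathfrak c}$ such families, no two of which have a common $\le_K$-upper bound among MAD families.*

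This strengthens the theorem of [8], in its final form from [7], with no additional hypothesis. It also strengthens both quoted theorems of [4]. It applies whenever $\mathfrak s=\aleph_1$ or $\mathfrak b=\mathfrak d$. In particular, Katětov maximal families exist in the Cohen, random, Sacks and Miller models, all of which satisfy $\mathfrak b<\mathfrak c$.

The same construction strengthens the theorem of [7] on complete separability.

**Theorem B.** *If $\mathfrak s\le\mathfrak a$, then there is a homogeneous, hence K-uniform, completely separable MAD family.*

I do not decide whether weakly tight families exist in ZFC. Section 7 shows that only the case $\mathfrak b<\mathfrak s\le\mathfrak d\le\mathfrak a$ remains.

### Method

We use the tree of splitting sets of Balcar–Dočkálková–Simon [2] and Shelah [9], together with the column sequences of [8]. The route to maximality through uniformity and weak tightness comes from [5, 1].

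The difficulty is that the ideal must be invariant under the embeddings added along a recursion of length $\mathfrak c$. When $\mathfrak b<\mathfrak c$, we cannot diagonalize against all earlier embeddings. Instead we make them form a monoid whose ranges are arranged in a tree. Two paths through this tree are related by only countably many translations. This allows a single node of the splitting tree to account for a whole orbit of sets.

## 2. Preliminaries

We use the following standard facts (see [3, 8]). The cardinal $\mathfrak b$ is regular and uncountable, $\mathfrak b\le\mathfrak a$, $\mathfrak s\le\mathfrak d$, and $\operatorname{cf}\mathfrak s>\omega$. If $\mathcal A$ is AD and $|\mathcal A|<\mathfrak a$, then every positive set has an infinite subset almost disjoint from all members of $\mathcal A$. Put
$$\kappa=\max\{\mathfrak b,\mathfrak s\}.$$

All filters are proper filters on $\omega$ containing the cofinite sets. A filter *avoids* $X$ if it contains $\omega\setminus X$. Two filters are *disjoint* if they contain disjoint sets. For infinite $X$, let $F_X=\{Y:X\subseteq^*Y\}$.

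A *column sequence* $\vec C=\langle C_n:n<\omega\rangle$ consists of pairwise disjoint infinite sets. Its *tail filter* and its ideal are
$$F_{\vec C}=\{Y: C_n\subseteq Y\text{ for almost all }n\},$$
$$\mathcal J_{\vec C}=\{Y: Y\cap C_n\text{ is finite for almost all }n\}.$$
A column sequence $\vec D$ *refines* $\vec C$ if $D_n\subseteq C_{k_n}$ for some strictly increasing sequence $\langle k_n\rangle$. In that case $F_{\vec C}\subseteq F_{\vec D}$.

Call an ideal *admissible* if it has the form $\mathcal J_{\vec C}$, or the form $\mathcal I(\mathcal A)$ with $\mathcal A$ an AD family, possibly finite or empty. Write $X\subseteq_{\mathcal J}Y$ for $X\setminus Y\in\mathcal J$.

**Lemma 1.** *Let $\mathcal J$ be admissible.*

(a) *If $X_0\supseteq X_1\supseteq\cdots$ are positive, there is a positive $Y\subseteq X_0$ with $Y\subseteq_{\mathcal J}X_n$ for all $n$.*

(b) *Every positive $X$ contains the columns of some $\vec D$ with $\mathcal J\subseteq\mathcal J_{\vec D}$.*

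*Proof.* Suppose $\mathcal J=\mathcal J_{\vec C}$. For (a), take $Y=\bigcup_n(X_n\cap C_{k_n})$, where the $k_n$ increase and each term is infinite. For (b), list the infinite sets $X\cap C_n$.

Now let $\mathcal J=\mathcal I(\mathcal A)$. For (a), suppose that no pseudo-intersection of the $X_n$ is positive. Recursively choose distinct $A_n\in\mathcal A$ and infinite pseudo-intersections $Y_n\subseteq X_n\cap A_n$. To do so, take an infinite pseudo-intersection of $\langle X_k\setminus\bigcup_{i<n}A_i:k<\omega\rangle$ inside $X_n$, and intersect it with a member that meets it infinitely. Then $\bigcup_nY_n$ is a positive pseudo-intersection, a contradiction.

For (b), if $X$ meets infinitely many members infinitely, disjointify countably many of these intersections. Otherwise $X$ has an infinite subset almost disjoint from $\mathcal A$, which we partition into columns. ∎

We use the following theorem of [7], stated there as $\mathfrak s=\mathfrak s_{\omega,\omega}$.

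> There are partitions $\omega=e^0_\alpha\cup e^1_\alpha$, for $\alpha<\mathfrak s$, such that for every sequence of infinite sets $B_n$ there is an $\alpha$ for which each of $e_\alpha^0,e_\alpha^1$ has infinite intersection with infinitely many $B_n$.

Fix such partitions. A *node* is an element of $2^{<\mathfrak s}$. A filter *follows* a node $\eta$ if it contains $e_\alpha^{\eta(\alpha)}$ for all $\alpha\in\operatorname{dom}\eta$. Filters following incomparable nodes are disjoint.

The next lemma is the branching argument of [9, 8].

**Lemma 2.** *Let $\mathcal J$ be admissible, $X$ positive, $t:X\to\omega$ injective, and $N$ a set of fewer than $\mathfrak c$ nodes. There are a positive $Y\subseteq X$ and a node $\eta$, not an initial segment of any member of $N$, such that*
$$Y\subseteq_{\mathcal J}t^{-1}[e_\alpha^{\eta(\alpha)}]\qquad\text{for all }\alpha\in\operatorname{dom}\eta .$$

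*Proof.* Let $Z\subseteq X$ be positive. Apply the quoted theorem to the images under $t$ of the columns given by Lemma 1(b). This yields an $\alpha$ for which both sets $Z\cap t^{-1}[e_\alpha^i]$ are positive. Let $\alpha(Z)$ be the least such ordinal, and let $\eta_Z\in2^{\alpha(Z)}$ record the unique positive side at each smaller ordinal.

For $s\in2^{<\omega}$ define $X_\emptyset=X$ and $X_{s^\frown i}=X_s\cap t^{-1}[e^i_{\alpha(X_s)}]$. Then $\eta_{X_{s^\frown i}}$ extends $\eta_{X_s}{}^\frown i$. Hence the sequences $\eta^z=\bigcup_n\eta_{X_{z\restriction n}}$, for $z\in2^\omega$, are pairwise incomparable. Choose $z$ such that no member of $N$ extends $\eta=\eta^z$.

Apply Lemma 1(a) to $\langle X_{z\restriction n}\rangle$ to obtain $Y$. The required inclusions hold, and they imply $\operatorname{dom}\eta\le\alpha(Y)<\mathfrak s$. ∎

## 3. Tree monoids

Consider strictly increasing functions from cofinite subsets of $\omega$ into $\omega$, and identify two of them if they agree almost everywhere. Write $R_f$ for the range of $f$, defined modulo finite sets. Let $\mathbb E$ consist of the identity $1$ and all such functions with co-infinite range. This is a left-cancellative monoid under composition.

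If $f\in\mathbb E\setminus\{1\}$, then $f(n)>n$ for almost all $n$. Consequently, in $\mathbb E$,
$$fg\ge^*f,\qquad fg\ge^*g,\qquad fg=g\Rightarrow f=1,\qquad fg=1\Rightarrow f=g=1.\tag{1}$$

A submonoid $M\subseteq\mathbb E$ is partially ordered by $f\le g\iff g\in fM$. Note that $f\le g$ implies $R_g\subseteq^*R_f$. Let $\operatorname{pr}(f)=\{g\in M:g<f\}$.

Fix an unbounded $\le^*$-increasing sequence $\langle d_\xi:\xi<\mathfrak b\rangle$ of strictly increasing functions, with $d_0(n)=2n$.

**Definition.** $M$ is a *tree monoid* if:

- **(M1)** $f$ and $g$ are comparable whenever $R_f\cap R_g$ is infinite.
- **(M2)** Each $\operatorname{pr}(f)$ is well-ordered, with order type $\ell(f)<\mathfrak b$.
- **(M3)** If $\ell(f)\ge\omega^\xi$ (ordinal exponentiation), then $f\ge^*d_\xi$.

Condition (M1) alone implies
$$\operatorname{pr}(fg)=\operatorname{pr}(f)\cup f\operatorname{pr}(g).\tag{2}$$
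So $\ell(fg)=\ell(f)+\ell(g)$. It also implies right cancellation: if $gu=g'u$, then $g$ and $g'$ are comparable, hence equal by left cancellation and (1).

Fix a tree monoid $M$. A *path* is a nonempty, downward closed, linearly ordered subset of $M$. Paths are well-ordered.

**Arrows.** Let $c$ be a path. An *arrow from $c$* is presented by an expression $t=gf^{-1}$ with $f\in c$ and $g\in M$. If $fu\in c$, the expressions $gf^{-1}$ and $g'(fu)^{-1}$ present the same arrow exactly when $g'=gu$. By cancellation this is an equivalence relation. The *target* of $t$ is the path
$$tc=\{v:\ v\le gu\text{ for some }u\in M\text{ with }fu\in c\}.$$
Thus $gu\in tc$ if and only if $fu\in c$. In particular, each $g=g1^{-1}\in M$ is an arrow from every path.

Any two arrows from $c$ can be presented with the same $f$. Likewise, arrows $c\to c'$ and $c'\to c''$ can be presented as $gf^{-1}$ and $hg^{-1}$, and their composite is $hf^{-1}$. The inverse of $gf^{-1}$ is $fg^{-1}$. So paths and arrows form a groupoid. Two paths are *equivalent* if there is an arrow between them.

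**Filters.** A filter $F$ *lies over* $c$ if $R_f\in F$ for all $f\in c$. It has *type* $c$ if in addition it avoids $R_f$ for all $f\notin c$. Filters of different types are disjoint. The type of an infinite set $X$ means the type of $F_X$.

A presentation $t=gf^{-1}$ is, modulo finite sets, a bijection from $R_f$ to $R_g$. If $F$ lies over $c$, put
$$tF=\{Z:t^{-1}[Z]\in F\}.$$
This filter lies over $tc$ and does not depend on the presentation. The operation respects composition and preserves disjointness.

If $F$ has type $c$, then $tF$ has type $tc$. Indeed, an element outside $tc$ is either incomparable with $g$, or equals $gu$ with $fu\notin c$. In both cases $tF$ avoids its range.

**Lemma 3.** *Between any two paths there are at most countably many arrows.*

*Proof.* It suffices to count the arrows from a path $c$ to itself, and we may replace $c$ by an equivalent path. Suppose $gf^{-1}$ is a nontrivial such arrow. Then $f,g\in c$. After inverting the arrow if necessary, $g=fu$ with $u\ne1$. The path $p=f^{-1}c$ satisfies $up=p$.

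Let $S=\{v\in M:vp=p\}$, a submonoid contained in $p$. Take $u$ to be its least element other than $1$. The map $w\mapsto uw$ is an order isomorphism from $p$ onto $\{w\in p:w\ge u\}$. If the powers $u^n$ had an upper bound in $p$, their least upper bound $v$ would therefore satisfy $uv=v$, contrary to (1). So the powers of $u$ are cofinal in $p$.

Given $v\in S$, choose $n$ with $u^n\le v<u^{n+1}$. Then $v=u^nw$ with $w\in S$ and $w<u$, so $w=1$. Thus $S$ is countable. Finally, every arrow $p\to p$ can be presented as $v(u^n)^{-1}$, and then $v\in S$. ∎

An infinite set $X$ is *$c$-thin* if $X\cap f'f^{-1}[X]$ is finite whenever $f<f'$ belong to $c$.

**Lemma 4.**

(a) *If $|c|<\mathfrak b$, then every infinite set has a $c$-thin subset, and every column sequence has a refinement with $c$-thin union.*

(b) *If $F$ has type $c$ and contains a $c$-thin set $X$, then the filters $tF$, for distinct arrows $t$ from $c$, are pairwise disjoint.*

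*Proof.* (a) Choose $q\in\omega^\omega$ such that for all $f<f'$ in $c$,
$$x<f'f^{-1}(x)\le q(x)\qquad\text{for almost all }x\in R_f.$$
An infinite set is $c$-thin if each of its elements $x$ is followed by an element greater than $q(x)$. Such a set can be chosen inside any infinite set. It can also be chosen inside the union of a column sequence so as to meet every column infinitely.

(b) Let $t=gf^{-1}$ and $t'=g'f^{-1}$ with $g\ne g'$. If $g$ and $g'$ are incomparable, use (M1). Otherwise, say $g'=gu$ with $u\ne1$. If $fu\notin c$, then $tF$ avoids $R_{gu}\in t'F$. If $fu\in c$, then
$$t[X]\cap t'[X]=^*t\big[X\cap(fu)f^{-1}[X]\big]$$
is finite. ∎

## 4. Stages and fresh filters

From now on, members of AD families are identified modulo finite sets.

A *record* is a triple $(c,F,\eta)$, where $c$ is a path and $F$ is a filter that lies over $c$ and follows the node $\eta$. Let $\mathcal Z$ be a set of records.

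- A pair $(F,c)$, with $F$ lying over $c$, is *recorded* if $(tc,tF,\eta)\in\mathcal Z$ for some arrow $t$ from $c$ and some $\eta$.
- A filter $F$ is *tame* if it has a type $c$ and $(F,c)$ is recorded.

Arrows preserve both properties.

**Definition.** A *stage* is a triple $\Sigma=(M,\mathcal A,\mathcal Z)$, consisting of a tree monoid, an AD family and a set of records, such that:

- **(S1)** $f[A]$ and $f^{-1}[A]$ belong to $\mathcal I(\mathcal A)$ for all $f\in M$ and $A\in\mathcal A$.
- **(S2)** Distinct records have distinct nodes. If the paths of two records are equivalent, then these paths are equal.
- **(S3)** $(F_{R_h},\operatorname{pr}(h))$ is recorded for every $h\in M\setminus\{1\}$.
- **(S4)** For each $A\in\mathcal A$, either $F_A$ is tame, or $A=^*\bigcup_nC_n$ for a column sequence such that $F_{\vec C}$ and all $F_{C_n}$ are tame.

The *size* of $\Sigma$ is $|M|+|\mathcal A|+|\mathcal Z|+\aleph_0$.

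For each $A$, fix filters witnessing (S4) and call them the *pieces* of $A$. Every piece contains $A$, and a filter disjoint from all the pieces avoids $A$.

A stage $\Sigma'$ *extends* $\Sigma$ if:

- each component of $\Sigma'$ includes the corresponding component of $\Sigma$;
- elements of $M$ have the same predecessors in $M'$ as in $M$;
- for $f\in M'\setminus M$, the set $R_f$ is almost disjoint from every member of $\mathcal A$.

Under these conditions, old paths remain paths, the arrows between them are unchanged, and old pieces keep their types. It follows that the union of a chain of stages is a stage extending all of them.

A filter $F$ is *fresh* for $\Sigma$ if:

- it has a type $c$ with $|c|<\mathfrak b$;
- it avoids every member of $\mathcal A$;
- there is a record $(tc,tF,\eta)$, with $\eta$ not occurring in $\mathcal Z$, whose addition to $\mathcal Z$ preserves (S2).

To *record $F$* is to add such a record. Any filter that includes a fresh filter is fresh, with the same $c$, $t$ and $\eta$.

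**Lemma 5 (Key Lemma).** *Let $\Sigma$ have size less than $\mathfrak c$, let $\mathcal J\supseteq\mathcal A$ be admissible, and let $X$ be $\mathcal J$-positive. There are a positive $Y\subseteq X$ and a fresh filter generated by fewer than $\kappa$ sets $Z$, each satisfying $Y\subseteq_{\mathcal J}Z$.*

*Proof.* For positive $Y$, let $G_Y=\{Z:Y\subseteq_{\mathcal J}Z\}$. This filter avoids all members of $\mathcal A$, and it grows when $Y$ shrinks.

*Step 1: for some positive $Y\subseteq X$, the filter $G_Y$ has a type.*

Put $p(Y)=\{f\in M:Y\cap R_f\notin\mathcal J\}$. We first find a positive $Y\subseteq X$ for which $p(Y)$ is linearly ordered.

Suppose there is none. Put $f_\emptyset=1$. Given $f_s$ with $X\cap R_{f_s}$ positive, choose incomparable $f_{s^\frown0},f_{s^\frown1}\in p(X\cap R_{f_s})$. Both are comparable with $f_s$, so both lie above it. Each element of $M$ bounds at most one of the chains $\{f_{z\restriction n}:n<\omega\}$, for $z\in2^\omega$. Since $|M|<\mathfrak c$, one of these chains has no upper bound.

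For that $z$, Lemma 1(a) gives a positive $Y\subseteq X$ with $Y\subseteq_{\mathcal J}R_{f_{z\restriction n}}$ for all $n$. Every element of $p(Y)$ is comparable with all the $f_{z\restriction n}$, and so lies below one of them. Hence $p(Y)$ is linearly ordered, a contradiction.

We may thus take $Y$ such that $p(Y)$ is a path. If $G_Y$ lies over $p(Y)$, it has type $p(Y)$. Otherwise let $f\in p(Y)$ be least with $Y\setminus R_f$ positive. Then $G_{Y\setminus R_f}$ has type $\operatorname{pr}(f)$. Fix a positive $Y\subseteq X$ such that $G_Y$ has a type $c$.

*Step 2: $|c|<\mathfrak b$.*

Otherwise $c$ has order type $\mathfrak b$, by (M2). Take columns $D_n\subseteq Y$ as in Lemma 1(b). For each $f\in c$, some $D_n$ is almost contained in $R_f$. One $n$ works for cofinally many $f\in c$, hence for all of them.

Let $y$ enumerate this $D_n$ increasingly. Every $f\in c$ satisfies $f(m)\le y(2m)$ for almost all $m$. By (M3), the function $m\mapsto y(2m)$ dominates every $d_\xi$, a contradiction.

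*Step 3: avoiding most recorded filters.*

If some record has a path equivalent to $c$, let $c^*$ be that path. It is unique by (S2). Otherwise put $c^*=c$. By Lemma 3 we can list all arrows $c\to c^*$ as $t_k$ $(k<\omega)$, with fixed presentations and possibly with repetitions.

Apply Lemma 2 successively to the maps $t_k$, each time first intersecting the current positive set with the domain of $t_k$. Then apply Lemma 1(a). After shrinking $Y$ in this way, each $t_kG_Y$ follows a node $\eta_k$ that is not an initial segment of any node occurring in $\mathcal Z$.

Let $F_0\subseteq G_Y$ be generated by the cofinite sets together with
$$R_f\quad(f\in c),\qquad t_k^{-1}[e_\alpha^{\eta_k(\alpha)}]\quad(k<\omega,\ \alpha\in\operatorname{dom}\eta_k).$$
There are fewer than $\kappa$ generators, since $\operatorname{cf}\kappa>\omega$.

We claim that $F_0$ is disjoint from all but fewer than $\kappa$ of the filters $F$ for which $(F,c)$ is recorded. For such an $F$ there are $k$ and $\eta$ with $(c^*,t_kF,\eta)\in\mathcal Z$. If $F$ and $F_0$ are not disjoint, then $\eta$ is comparable with $\eta_k$, and hence is an initial segment of $\eta_k$. By (S2), the pair $(k,\eta)$ determines $F$. This proves the claim.

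*Step 4: the fresh filter.*

By the claim and (S3), $F_0$ avoids all but fewer than $\kappa$ of the sets $R_h$ with $\operatorname{pr}(h)=c$. Likewise, fewer than $\kappa$ members of $\mathcal A$ have a piece of type $c$ that is not disjoint from $F_0$. The complements of all these exceptional sets belong to $G_Y$. Add them to $F_0$ to generate a filter $F_1\subseteq G_Y$.

We check that $F_1$ has type $c$. Given $f\notin c$, let $h\le f$ be least outside $c$. If $\operatorname{pr}(h)=c$, then $F_1$ avoids $R_h$ by construction. Otherwise $h$ is incomparable with an element of $c$, and again $F_1$ avoids $R_h$. Hence $F_1$ avoids $R_f$.

It follows that $F_1$ is disjoint from every piece whose type is not $c$. So it is disjoint from all pieces of every non-exceptional member of $\mathcal A$, and therefore it avoids all members of $\mathcal A$. Finally, the record $(c^*,t_0F_1,\eta_0)$ shows that $F_1$ is fresh. ∎

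Call an infinite set $R$ *ready* for $\Sigma$ if $F_R$ is fresh, say of type $c$, the set $R$ is $c$-thin, and its increasing enumeration $r$ satisfies
$$f^{-1}r\ge^*d_{\operatorname{otp}(c)}\qquad\text{for all }f\in c.\tag{3}$$

**Corollary 6.** *Let $\Sigma$ have size less than $\mathfrak c$.*

(a) *If $\mathfrak s\le\mathfrak a$, then every $\mathcal I(\mathcal A)$-positive set contains a ready set.*

(b) *If $\mathfrak s\le\mathfrak b$ and $\mathcal A\subseteq\mathcal J_{\vec C}$, then $\vec C$ has a refinement $\vec D$ such that $F_{\vec D}$ is fresh, say of type $c$, and $\bigcup_nD_n$ is $c$-thin.*

*Proof.* (a) Here $\kappa\le\mathfrak a$. Apply Lemma 5 with $\mathcal J=\mathcal I(\mathcal A)$. For some $\mathcal A_0\subseteq\mathcal A$ of size less than $\mathfrak a$, all differences $Y\setminus Z$, with $Z$ a generator, lie in $\mathcal I(\mathcal A_0)$. Take an infinite $R\subseteq Y$ almost disjoint from $\mathcal A_0$. Then $F_R$ contains all the generators and is fresh. Since $|c|<\mathfrak b$, we can shrink $R$ to be $c$-thin and to satisfy (3).

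(b) Here $\kappa=\mathfrak b$. Apply Lemma 5 with $\mathcal J=\mathcal J_{\vec C}$, and list the infinite sets $Y\cap C_n$ as $E_n$. For each generator $Z$, the set $E_n\setminus Z$ is finite for almost all $n$. There are fewer than $\mathfrak b$ generators, so one function $q$ satisfies $E_n\setminus Z\subseteq q(n)$ for almost all $n$, for each $Z$. The columns $E_n\setminus q(n)$ have a fresh tail filter. Refine them using Lemma 4(a). ∎

## 5. Three ways to extend a stage

Fix a stage $\Sigma=(M,\mathcal A,\mathcal Z)$ of size less than $\mathfrak c$. There are at most $|M|+\aleph_0$ arrows from any path, so none of the extensions below increases the size.

Suppose $R$ is ready, of type $c$. For each arrow $t$ from $c$, the set $t[R]$ is well defined modulo finite sets and has type $tc$. These sets are pairwise almost disjoint by Lemma 4(b). They are also almost disjoint from every $A\in\mathcal A$, because $t^{-1}[A]\in\mathcal I(\mathcal A)$ and $F_R$ is fresh.

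**Lemma 7 (adding a member).** *Let $R$ be ready, of type $c$. Adding all the sets $t[R]$ to $\mathcal A$ and recording $F_R$ gives an extension of $\Sigma$.*

*Proof.* We have just checked almost disjointness. For $f\in M$, the image of $t[R]$ under $f$ is $(ft)[R]$. Its preimage is $(f^{-1}t)[R]$ if $f\in tc$, and is finite otherwise. This proves (S1). Each $F_{t[R]}=tF_R$ is now tame, and the other conditions are immediate. ∎

**Lemma 8 (adding an embedding).** *If $R$ is ready, then its increasing enumeration $r$ belongs to the monoid of some extension of $\Sigma$.*

*Proof.* Let $c$ be the type of $R$, and put
$$H=\{tr:t\text{ is an arrow from }c\}.$$
By (3) and $d_0(n)=2n$, we have $H\subseteq\mathbb E\setminus\{1\}$. The remarks above give:

(i) The ranges of the elements of $H$ are pairwise almost disjoint, and almost disjoint from all members of $\mathcal A$.

(ii) $MH\subseteq H$. If $h=tr$ and $g\in M$, then $h\in gH$ when $g\in tc$, and $R_h\cap R_g$ is finite when $g\notin tc$.

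A *word* is a finite, possibly empty, product of elements of $H$. Define
$$M'=\{wg:w\text{ a word},\ g\in M\},\qquad \mathcal A'=\{w[A]:w\text{ a word},\ A\in\mathcal A\}.$$
Obtain $\mathcal Z'$ by recording $F_R$. By (ii), $M'$ is a monoid, $M'=M\cup HM'$, and $M'HM'\subseteq HM'$.

*Condition (M1).* Suppose the ranges of $wg$ and $w'g'$ have infinite intersection. If both words are nonempty, their first letters agree by (i) and can be cancelled. So we may assume that $w$ is empty. If $w'$ is empty too, use (M1) for $M$. If $w'$ begins with $h$, then (ii) gives $g\le h\le w'g'$.

*Predecessors.* First, $M\cap HM'=\emptyset$. Indeed, if $g=hv$ with $g\in M$ and $h\in H$, then (ii) gives $h=gh'$ with $h'\in H$. Then $h'v=1$, contrary to (1). Hence any factorization of an element of $M$ in $M'$ has both factors in $M$. So old elements keep their predecessors.

Next, $\operatorname{pr}(tr)=tc$. A proper predecessor of $tr$ cannot lie in $HM'$, since by (i) its first letter would be $tr$ itself. The predecessors of $tr$ in $M$ are exactly the elements of $tc$, by (ii).

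*Conditions (M2) and (M3).* The monoid $M'$ is generated by $M$ and the elements $f^{-1}r$ for $f\in c$. These elements have well-ordered sets of predecessors, of order type at most $\operatorname{otp}(c)<\mathfrak b$. They satisfy (M3) by (3).

Both conditions pass to products. For (M2) this follows from (2). For (M3), if $\ell(a)+\ell(b)\ge\omega^\xi$, then $\ell(a)\ge\omega^\xi$ or $\ell(b)\ge\omega^\xi$. So $ab\ge^*d_\xi$ by (1).

*Almost disjointness.* Suppose $w[A]\cap w'[A']$ is infinite. Cancel first letters as above. By (i), the two words must become empty together. So $w=w'$ and $A=A'$.

*Condition (S1).* It suffices to check invariance of $\mathcal I(\mathcal A')$ under the generators in $H\cup M$. By (i) and (ii), the image or preimage of $w[A]$ under a generator is finite or a member of $\mathcal A'$, except possibly when $w$ is empty and the generator is in $M$. That case is (S1) for $\Sigma$.

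*The remaining conditions.* By (i), every new range is almost disjoint from the members of $\mathcal A$. Thus the requirements on an extension hold, (S2) is preserved, and old pieces remain tame. The images under $w$ of the pieces of $A$ witness (S4) for $w[A]$.

Finally, (S3) holds for $tr\in H$, because its pair is $(tF_R,tc)$. Any other new element has the form $vb$ with $b\in H\cup(M\setminus\{1\})$. By (2), its pair is the image of the pair of $b$ under the arrow $v$. ∎

The last extension glues countably many orbits together.

**Lemma 9 (meeting a sequence).** *Assume $\mathfrak s\le\mathfrak b$, and let $X_n\subseteq\omega$ for $n<\omega$. There is an extension in which either some $X_n$ belongs to the ideal, or some member has infinite intersection with infinitely many $X_n$.*

*Proof.* We first build an auxiliary chain, starting from $\Sigma_0=\Sigma$. If $X_n$ belongs to the ideal of $\Sigma_n$, we are done. Otherwise choose $C_n\subseteq X_n\setminus\bigcup_{i<n}C_i$ ready for $\Sigma_n$, of type $c_n$. Obtain $\Sigma_{n+1}$ by applying Lemma 7 to $C_n$.

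Suppose this continues for $\omega$ steps, and let $\Sigma_\omega=(M,\mathcal A_\omega,\mathcal Z_\omega)$ be the union. The $C_n$ are distinct members of $\mathcal A_\omega$, so $\mathcal A_\omega\subseteq\mathcal J_{\vec C}$. By Corollary 6(b), there is a refinement $\vec D$ such that $F=F_{\vec D}$ is fresh for $\Sigma_\omega$, of type $c$, and $D=\bigcup_nD_n$ is $c$-thin. After passing to a subsequence and renumbering, $D_n\subseteq C_n$.

We now construct an extension of the original stage $\Sigma$ in which $D$ is a member. This will prove the lemma.

Call the sets $s[D_n]$, for $s$ an arrow from $c_n$, *bricks*. Each brick $s[D_n]$ is almost contained in $s[C_n]\in\mathcal A_\omega$. We have:

(i) Bricks with different indices $(s,n)$ are almost disjoint from each other and from all members of $\mathcal A$. The image or preimage of a brick under an element of $M$ is a brick or is finite.

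(ii) The filters $tF$, for arrows $t$ from $c$, are pairwise disjoint. Each of them avoids all bricks and all members of $\mathcal A$.

Statement (i) follows as in Lemma 7. Statement (ii) follows from Lemma 4(b), the freshness of $F$, and (S1) for $\Sigma_\omega$.

For each arrow $t$ from $c$, fix a presentation $gf^{-1}$ and put $A_t=gf^{-1}[D]$. For the identity arrow use $f=g=1$, which gives $D$.

Almost all $D_n$ are contained in $R_f$, so $f\in c_n$ for almost all $n$. For each of the finitely many other $n$, the set $D_n\cap R_f$ is finite. Hence $A_t$ is, modulo a finite set, the union of the bricks
$$gf^{-1}[D_n]\qquad(f\in c_n).$$
Call these the *columns of $A_t$*. Their tail filter is $tF$.

No brick is a column of $A_t$ for two different arrows $t$. To see this, suppose $gf^{-1}[D_n]=^*g'(f')^{-1}[D_{n'}]$, where the two sides are columns of $A_t$ and $A_{t'}$. By (i), $n=n'$ and the two expressions present the same arrow from $c_n$. By symmetry assume $f'=fu$. Then $g'=gu$, so they also present the same arrow from $c$.

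By (ii), a brick or a member of $\mathcal A$ meets only finitely many columns of $A_t$. By (i), it is therefore almost disjoint from $A_t$, unless it is one of those columns.

If $t\ne t'$, then by (ii) the sets $A_t$ and $A_{t'}$ become almost disjoint after removing finitely many columns from each. Each removed column is almost disjoint from the other set, by the last two paragraphs. So $A_t\cap A_{t'}$ is finite. We have shown that
$$\mathcal A'=\mathcal A\ \cup\ \{A_t:t\text{ an arrow from }c\}\ \cup\ \{\text{bricks that are not columns of any }A_t\}$$
is AD. Every brick belongs to $\mathcal I(\mathcal A')$.

We check (S1). For bricks it follows from (i). For $A_t$, let $s$ be $v$ or $v^{-1}$, where $v\in M$. Since $tF$ has type $tc$, there are two cases.

- The filter $tF$ avoids the domain of $s$. Then almost all columns of $A_t$ miss that domain.
- The map $s$ presents an arrow from $tc$. Then $A_{st}\in stF$, so $A_{st}$ contains the images under $s$ of almost all columns of $A_t$.

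In both cases the remaining columns contribute finitely many bricks and a finite set. So $s[A_t]\in\mathcal I(\mathcal A')$.

Finally, obtain $\mathcal Z'$ from $\mathcal Z$ as follows. Record each $F_{D_n}$ using the arrow and node previously used for $F_{C_n}$. Record $F$ using the witnesses to its freshness for $\Sigma_\omega$. Then (S2) holds and (S3) is unchanged. The filters of all bricks and all the filters $tF$ are tame, which gives (S4). Thus $(M,\mathcal A',\mathcal Z')$ is the required extension. ∎

## 6. Proofs of the theorems

### The construction

Assume $\mathfrak s\le\mathfrak a$. Starting from $(\{1\},\emptyset,\emptyset)$, use Lemma 7 to add one co-infinite member $A$. Then use Lemma 8 to add an embedding $r$. The resulting AD family contains all the sets $r^n[A]$, so it is infinite. Hence $\omega$ is positive in every further extension.

List all sequences of subsets of $\omega$ as $\langle X_n^\alpha:n<\omega\rangle$, for $\alpha<\mathfrak c$. Fix $\varepsilon:\mathfrak c\to2$. We build a chain of stages, taking unions at limits. At step $\alpha$ we do the following, in order.

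1. Choose a ready set. Apply Lemma 7 to it if $\varepsilon(\alpha)=0$, and Lemma 8 if $\varepsilon(\alpha)=1$.
2. If $X_0^\alpha$ is positive, apply Lemma 8 to a ready subset of it.
3. If $X_0^\alpha$ is positive, apply Lemma 7 to a ready subset of it.
4. If $\mathfrak s\le\mathfrak b$, apply Lemma 9 to $\langle X_n^\alpha:n<\omega\rangle$.

All choices are made by a fixed choice function, so they depend only on the construction so far. The stages at step $\alpha$ have size at most $|\alpha|+\aleph_0<\mathfrak c$. So Corollary 6 and Lemma 9 apply throughout. Let $\mathcal A=\mathcal A_\varepsilon$ be the final AD family.

### Proof of Theorem B

A set $X$ that is positive at the end was positive at every stage. By operation 3, it contains a member of $\mathcal A$. An infinite set almost disjoint from $\mathcal A$ would be positive and contain no member, so there is no such set. Thus $\mathcal A$ is a completely separable MAD family.

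By operation 2 and (S1), there is an injection $r:\omega\to X$ such that
$$Y\in\mathcal I(\mathcal A)\iff r[Y]\in\mathcal I(\mathcal A).$$
We turn it into a bijection by the Cantor–Bernstein argument, as in Kwela–Tryba [6]. Put $W=\bigcup_{n\ge0}r^n[\omega\setminus X]$. Let $\varphi$ equal $r$ on $W$ and the identity elsewhere. Then $\varphi:\omega\to X$ is a bijection, and
$$\varphi[Y]=r[Y\cap W]\cup(Y\setminus W)$$
belongs to $\mathcal I(\mathcal A)$ exactly when $Y$ does. So $\mathcal A$ is homogeneous. ∎

### Proof of Theorem A

Assume $\mathfrak s\le\mathfrak b$. Then $\mathfrak s\le\mathfrak a$, so each $\mathcal A=\mathcal A_\varepsilon$ is homogeneous and completely separable. It is weakly tight by operation 4.

*Size.* Choose distinct $A_n\in\mathcal A$ and pairwise disjoint infinite sets $P_n\subseteq A_n$ with $A_n\setminus P_n$ infinite. For infinite $S\subseteq\omega$, the positive set $\bigcup_{n\in S}P_n$ contains a member of $\mathcal A$. No finite union of the $P_n$ contains one. Letting $S$ range over an AD family of size $\mathfrak c$ gives $|\mathcal A|=\mathfrak c$.

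*Maximality.* We use the argument of [5]. Let $\mathcal B$ be MAD and let $f$ witness $\mathcal A\le_K\mathcal B$.

Only finitely many $B\in\mathcal B$ have $f[B]\notin\mathcal I(\mathcal A)$. Otherwise weak tightness would give $A\in\mathcal A$ such that $f^{-1}[A]$ meets infinitely many members of $\mathcal B$ infinitely, contrary to $f^{-1}[A]\in\mathcal I(\mathcal B)$.

Let $W$ be the complement of the union of these exceptional members. Since $W\notin\mathcal I(\mathcal B)$, the set $X=f[W]$ is $\mathcal I(\mathcal A)$-positive. Choose $s:X\to W$ with $f(s(x))=x$ for all $x\in X$. For $Y\subseteq X$ we have
$$Y\in\mathcal I(\mathcal A)\iff s[Y]\in\mathcal I(\mathcal B).$$
The forward implication follows from $s[Y]\subseteq f^{-1}[Y]$. For the converse, $s[Y]$ is almost covered by finitely many non-exceptional members of $\mathcal B$, and $Y=f[s[Y]]$.

Compose $s$ with a bijection $\omega\to X$ given by homogeneity. We obtain an injection $j:\omega\to\omega$ with
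$$Y\in\mathcal I(\mathcal A)\iff j[Y]\in\mathcal I(\mathcal B).\tag{4}$$
This $j$ witnesses $\mathcal B\le_K\mathcal A$. So $\mathcal A$ is Katětov maximal.

*The number of classes.* Suppose $\varepsilon$ and $\varepsilon'$ first differ at $\alpha$. The two constructions choose the same ready set $R$ in operation 1 of step $\alpha$. In one of them $R$ becomes a member. In the other it becomes the range of an element of the monoid, and so it is positive at the end, by (S1). Thus the $2^{\mathfrak c}$ ideals $\mathcal I(\mathcal A_\varepsilon)$ are distinct.

An isomorphism class contains at most $\mathfrak c$ ideals on $\omega$. We can therefore select $2^{\mathfrak c}$ of the families with pairwise non-isomorphic ideals.

If $\mathcal A\le_K\mathcal B$ for two selected families, then (4) and the homogeneity of $\mathcal B$ show that their ideals are isomorphic. So distinct selected families are $\le_K$-incomparable. By maximality, a common upper bound of two of them would be Katětov equivalent to both. Hence there is none. ∎

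## 7. The remaining case

The following observation is the analogue of the familiar construction of a tight family from $\mathfrak a<\operatorname{cov}(\mathcal M)$. It may be folklore.

**Proposition 10.** *If $\mathfrak a<\mathfrak d$, then there is a weakly tight MAD family.*

*Proof.* Let $\mathcal A$ be MAD with $|\mathcal A|<\mathfrak d$. Its restriction to any positive set is a MAD family on that set. Suppose that none of these restrictions is weakly tight.

We can then choose positive sets $X_s$, for $s\in\omega^{<\omega}$, with $X_{s^\frown n}\subseteq X_s$, such that for every $s$, each $A\in\mathcal A$ meets only finitely many $X_{s^\frown n}$ infinitely. Each tree
$$T_A=\{s:|A\cap X_s|=\aleph_0\}$$
is finitely branching. Fewer than $\mathfrak d$ compact sets cannot cover $\omega^\omega$, so some $z\in\omega^\omega$ is a branch of no $T_A$. An infinite pseudo-intersection of the sets $X_{z\restriction n}$ is then almost disjoint from $\mathcal A$, a contradiction. ∎

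Consequently, a model with no weakly tight family must satisfy
$$\mathfrak b<\mathfrak s\le\mathfrak d\le\mathfrak a.$$
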